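\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\Rd}{\mathbb{R}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\df}{\mathrm{d}}

\begin{document}

\title{Equidistribution by inclusion and exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the abstract equidistribution theorem of Bernert, Derenthal, and Wilsch, by applying inclusion--exclusion to heights one place at a time. We also give a new proof of their equidistribution theorem for split quintic del Pezzo surfaces over number fields. It combines a direct lower bound with the known asymptotic formula for a single height.
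\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which height functions are needed to detect equidistribution?

\smallskip

Let $X$ be a projective variety over a number field $K$, let $V\subset X(K)$, and let $H$ be a height. Manin's problem~\cite{FMT89} asks how many points of $V$ have height at most $B$, and equidistribution describes where they lie. Given a map $f$ from $V$ to a compact space $Y$ with a nonzero finite Borel measure $\tau$, we call the images of the points of $V$ \emph{equidistributed in $Y$ with limit measure $\tau$ when ordered by $H$} if
\[
 \lim_{B\to\infty}\frac{|\{x\in V: f(x)\in W,\ H(x)\le B\}|}{|\{x\in V: H(x)\le B\}|}=\frac{\tau(W)}{\tau(Y)}
\]
for every \emph{continuity set} $W$, that is, every Borel set with $\tau(\partial W)=0$.

\subsection{From heights to measures}

Peyre~\cite[Prop.~3.3]{Pey95} showed that equidistribution follows if the expected asymptotic formula holds for all metrics, and Chambert-Loir and Tschinkel~\cite[Prop.~2.10]{CLT10} put this in an abstract form. The torsor method, however, usually handles only heights given by maxima of finitely many sections. Bernert, Derenthal, and Wilsch~\cite{BDW26} discovered that a small family of such heights is already enough. Our purpose is to give a simpler proof of this fact.

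\subsection{The abstract equidistribution theorem}

Let $L$ be a line bundle on $X$. A finite set $\Pc=\{s_0,\dots,s_n\}\subset \mathrm{H}^0(X,dL)$ without common zeros defines a morphism $f_\Pc\colon X\to\Pd^n$ and a height
\[
 H_\Pc(x)=\prod_v\max_{s\in\Pc}|s(x)|_v^{1/d}.
\]
The quotient of two such heights extends, factor by factor, to a continuous function on $X(\Ab_K)$. The following is \cite[Thm.~1.1]{BDW26}.

\begin{theorem}\label{thm:main}
Let $L$ be a big and semiample line bundle on a projective variety $X$ over $K$, let $\Pc\subset \mathrm{H}^0(X,dL)$ be as above, and put $f=f_\Pc$. Let $V\subset X(K)$, let $S$ be a finite set of places that includes the archimedean ones, and let $\tau_\Pc$ be a nonzero finite measure on $X(\Ab_K)$. Fix real numbers $a,c>0$ and $b\ge1$. Suppose that
\begin{equation}\label{eq:hyp}
 |\{x\in V:H_{\Pc'}(x)\le B\}|\sim cB^a(\log B)^{b-1}
 \int_{X(\Ab_K)}\Big(\frac{H_\Pc}{H_{\Pc'}}\Big)^a\df\tau_\Pc
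\end{equation}
as $B\to\infty$, whenever $\Pc'$ consists of $\Pc$ and finitely many sections $us+u's'$ with $s,s'\in\Pc$ and $u,u'\in\of_S$.

Then the images under $f$ of the points of $V$ are equidistributed in $\prod_{v\in S}f(X)(K_v)$ with limit measure $f_*\tau_\Pc$ when ordered by $H_\Pc$.
\end{theorem}

The idea is as follows. At any one place, the available local heights are closed under maxima. By inclusion--exclusion, the asymptotic formula then also holds for their minima. A minimum of such heights can agree with the original one on a given closed set and be very large away from it, and then it essentially counts the points of that set.

\begin{cor}\label{cor:adelic}
Suppose that \eqref{eq:hyp} holds even with $u,u'\in K$. Let $\theta$ be a positive continuous function on $f(X)(\Ab_K)$, and put $H=H_\Pc/(\theta\circ f)$ and $\df\tau_H=(\theta\circ f)^a\df\tau_\Pc$. Then the images of the points of $V$ are equidistributed in $f(X)(\Ab_K)$ with limit measure $f_*\tau_H$ when ordered by $H$, and
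\[
 |\{x\in V:H(x)\le B\}|\sim c\,\tau_H(X(\Ab_K))B^a(\log B)^{b-1}.
\]
\end{cor}

\begin{remark}
If $f$ is a closed embedding, this covers all heights associated with $L$, as in \cite[Cor.~1.2]{BDW26}. In general we ask that $H_\Pc/H$ factor through $f$, because the hypothesis only involves $f_*\tau_\Pc$.
\end{remark}

\subsection{Quintic del Pezzo surfaces}

We also reprove the second main result of Bernert, Derenthal, and Wilsch \cite[Thm.~1.7]{BDW26}. By an anticanonical height $H$ we mean one defined by an adelic metric on $\omega_X^\vee$, and $\tau_H$ now denotes its Tamagawa measure~\cite{Pey95,Pey03}.

\begin{theorem}\label{thm:dp5}
Let $U$ be the complement of the ten lines on a smooth split quintic del Pezzo surface $X$ over $K$. For every anticanonical height $H$, the set $U(K)$ is equidistributed in $X(\Ab_K)$ with limit measure $\tau_H$ when ordered by $H$, and
\begin{equation}\label{eq:manin}
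 |\{x\in U(K):H(x)\le B\}|\sim\tfrac1{144}\tau_H(X(\Ab_K))B(\log B)^4 .
\end{equation}
\end{theorem}

Both the original proof and ours rely on Bernert and Derenthal~\cite{BD25}, who established \eqref{eq:manin} for certain heights. In \cite{BDW26}, congruence conditions are carried through the whole of their argument. We use only its conclusion, for one height. Once the total number of points is known, it suffices to prove a sharp \emph{lower} bound in each open set, and for a lower bound the difficult ranges of the count can be discarded.

\subsection{Relation to earlier work}

The only earlier proofs of Theorems~\ref{thm:main} and~\ref{thm:dp5} known to us are those in \cite{BDW26}. From that article we take the shape of the sets $\Pc'$ and the use of the forms $z_iy_j-z_jy_i$ to single out a point $z$. We do not need its adelic cone and the measures on it, its geometry of numbers, or its topological basis of differences of height balls, whose boundaries and intersections have to be controlled. Reading a change of metric as a weight on the points is Peyre's idea. Passing from intersections to unions by inclusion--exclusion is familiar from weak convergence~\cite[Thm.~2.2]{Bil99} and from valuations on convex bodies~\cite{KR97}.

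For Theorem~\ref{thm:dp5}, the division into five symmetric parts comes from de la Bret\`eche~\cite{Bre02} and \cite[\S3.2]{BD25}. Our lattices are those of their torsor parameterization, written in plane coordinates. Heath-Brown and Loughran~\cite[Thm.~1.3]{HBL25} carry out a related lattice count over $\mathbb{Q}$. Units are treated as by Schanuel~\cite{Sch79}, and large primes by a variant of Ekedahl's sieve~\cite{Eke91}. Staying away from the boundary of a cone of heights is in the spirit of \cite{Pey21,Tan25}.

\subsection{Structure of the article}

Section~\ref{sec:abstract} contains the complete proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:adelic}. Section~\ref{sec:dp5} proves Theorem~\ref{thm:dp5}; the only earlier result of this article that it uses is Lemma~\ref{lem:change}.

\subsection{Notation and conventions}

Multiplication by $t\in K_v$ scales Haar measure by $|t|_v$. The ring $\of_S$ of $S$-integers is discrete and cocompact in $K_S=\prod_{v\in S}K_v$. We write $\Delta_K$ for the discriminant of $K$ and $\rho_K$ for the residue of $\zeta_K$ at $1$.

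A compact metric space with a finite measure has finite partitions into continuity sets of arbitrarily small diameter. Indeed, all but countably many spheres around a given point are null, so one can cover the space by finitely many small balls with null boundary and take successive differences.

\section{The abstract equidistribution theorem}\label{sec:abstract}

After raising all heights to the $d$th power and replacing $(a,c)$ by $(a/d,cd^{1-b})$, we may assume that $d=1$. Put $Y_v=f(X)(K_v)\subset\Pd^n(K_v)$ and $Y=\prod_{v\in S}Y_v$. Let $\tau$ be the image of $\tau_\Pc$ on $Y$, and let $M(B)=cB^a(\log B)^{b-1}$. For a bounded Borel function $g\colon Y\to\Rd_{\ge0}$, set
\[
 N_g(B)=|\{x\in V: H_\Pc(x)\le B\,g(f(x))\}|,
\]
and call $g$ \emph{good} if
\[
 \lim_{B\to\infty}\frac{N_g(B)}{M(B)}=\int_Y g^a\,\df\tau .
\]
By \eqref{eq:hyp} for $\Pc'=\Pc$, the constant $1$ is good; in particular, every $N_g(B)$ is finite. We have to show that $\ind_W$ is good for every continuity set $W$.

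Two rules follow from the definition. Positive multiples of good functions are good, since $M(\kappa B)\sim\kappa^aM(B)$. Moreover, $g$ is good if it can be \emph{squeezed}, meaning that there are good functions $g_-\le g\le g_+$ with $\int(g_+^a-g_-^a)\,\df\tau$ arbitrarily small.

\subsection{Separating the places}

We represent points of $Y_v$ by vectors $y$ with $\max_i|y_i|_v=1$. A \emph{binomial} is a linear form $uy_i+u'y_j$. A finite set $\Lambda$ of binomials over $K_v$ defines a positive continuous function
\[
 g_{v,\Lambda}(y)=\frac1{\max(\{1\}\cup\{|\ell(y)|_v:\ell\in\Lambda\})}
\]
on $Y_v$. Call these functions \emph{basic}. They are closed under minima, because $\min\{g_{v,\Lambda},g_{v,\Lambda'}\}=g_{v,\Lambda\cup\Lambda'}$.

\begin{lemma}\label{lem:basic}
Every product $\prod_{v\in S}g_{v,\Lambda_v}$ of basic functions is good.
\end{lemma}

\begin{proof}
First let $g=\prod_{v\in S}g_{v,\Lambda}$ for a single finite set $\Lambda$ of binomials over $K$. Being cocompact in $K_S$, the ring $\of_S$ has elements that are arbitrarily large at all places of $S$ at once. Multiplying a common denominator by such an element, we find $m\in\of_S$ such that $m\Lambda$ has coefficients in $\of_S$ and $|m|_v\ge1$ for all $v\in S$. The hypothesis applies to
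\[
 \Pc'=\Pc\cup m\Pc\cup\{m\ell(s_0,\dots,s_n):\ell\in\Lambda\}.
\]
The local factor of $H_\Pc/H_{\Pc'}$ is $|m|_v^{-1}g_{v,\Lambda}\circ f$ at $v\in S$, and it is $1$ at $v\notin S$ by the ultrametric inequality. So \eqref{eq:hyp} says that $g/\prod_{v\in S}|m|_v$ is good. Hence $g$ is good.

Now let the sets $\Lambda_v$ be arbitrary. For each $v\in S$ and $\ell\in\Lambda_v$, the density of $K$ in $K_S$ provides a binomial over $K$ that is close to $\ell$ at $v$ and close to $0$ at the other places of $S$. Let $\Lambda$ consist of these binomials. As $Y$ is compact, the quotient of $\prod_v g_{v,\Lambda_v}$ by the good function $g=\prod_v g_{v,\Lambda}$ lies between $1-\epsilon$ and $1+\epsilon$ once the approximations are close enough. Squeeze between $(1-\epsilon)g$ and $(1+\epsilon)g$.
\end{proof}

\subsection{Inclusion and exclusion}

For real numbers $r_1,\dots,r_k$ and any function $\psi$, we have
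\begin{equation}\label{eq:ie}
 \psi\big(\max_j r_j\big)=\sum_{\emptyset\ne I\subset\{1,\dots,k\}}(-1)^{|I|-1}\psi\big(\min_{j\in I}r_j\big).
\end{equation}
Indeed, if $r_k$ is the largest, the terms for $I$ and $I\cup\{k\}$ cancel for each nonempty $I$ not containing $k$, and only $I=\{k\}$ is left.

\begin{lemma}\label{lem:max}
For each $v\in S$, let $G_v$ be a maximum of finitely many basic functions on $Y_v$. Then $G=\prod_{v\in S}G_v$ is good.
\end{lemma}

\begin{proof}
Apply \eqref{eq:ie} to one factor $G_v$ after another, keeping the other factors fixed. Since minima of basic functions are basic, we obtain finitely many signs $\epsilon_\nu$ and products $g_\nu$ as in Lemma~\ref{lem:basic} such that
\[
 \psi(G(y))=\sum_\nu\epsilon_\nu\,\psi(g_\nu(y))\qquad\text{for all $y\in Y$ and all $\psi$.}
\]
Taking $y=f(x)$ and $\psi=\ind_{[H_\Pc(x)/B,\infty)}$ and summing over $x\in V$ gives $N_G(B)=\sum_\nu\epsilon_\nu N_{g_\nu}(B)$. Taking $\psi(r)=r^a$ and integrating gives $\int G^a\df\tau=\sum_\nu\epsilon_\nu\int g_\nu^a\df\tau$. As each $g_\nu$ is good, so is $G$.
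\end{proof}

\subsection{Proof of the equidistribution theorem}

\begin{lemma}\label{lem:box}
If $C=\prod_{v\in S}C_v$ with nonempty closed sets $C_v\subset Y_v$, then
\[
 \limsup_{B\to\infty}N_{\ind_C}(B)/M(B)\le\tau(C).
\]
\end{lemma}

\begin{proof}
The function $\delta_v(y,z)=\max_{i,j}|z_iy_j-z_jy_i|_v$ is continuous on $Y_v\times Y_v$ and vanishes exactly on the diagonal. Fix $t_v\in K_v$. For each $z\in C_v$, the binomials $t_v(z_iy_j-z_jy_i)$ define the basic function $1/\max\{1,|t_v|_v\delta_v(y,z)\}$, which equals $1$ on a neighborhood of $z$. Finitely many of these neighborhoods cover $C_v$, and the maximum $G_v$ of the corresponding functions satisfies
\[
 \ind_{C_v}(y)\le G_v(y)\le\frac1{\max\{1,\ |t_v|_v\min_{z\in C_v}\delta_v(y,z)\}}.
\]
By Lemma~\ref{lem:max}, the upper limit in question is at most $\int\prod_vG_v^a\,\df\tau$. Now let all $|t_v|_v\to\infty$. Then $G_v\to\ind_{C_v}$ pointwise, so the integral tends to $\tau(C)$ by dominated convergence.
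\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose metrics on the $Y_v$ and give $Y$ their maximum. Partition each $Y_v$ into finitely many sets of diameter at most $\epsilon$ that are continuity sets for the image of $\tau$. Their products $Q$ partition $Y$ and satisfy $\tau(\overline Q)=\tau(Q)$. For a Borel set $W\subset Y$, Lemma~\ref{lem:box} gives
\[
 \limsup_{B\to\infty}\frac{N_{\ind_W}(B)}{M(B)}
 \le\sum_{Q\cap W\ne\emptyset}\tau(Q)
 \le\tau(\{y:\operatorname{dist}(y,W)\le\epsilon\}),
\]
and the right-hand side tends to $\tau(\overline W)$ as $\epsilon\to0$. If $W$ is a continuity set, the upper limits for $W$ and $Y\setminus W$ are therefore at most $\tau(W)$ and $\tau(Y\setminus W)$. The two quotients add up to $N_1(B)/M(B)$, which tends to $\tau(Y)$. Hence $\ind_W$ is good.
\end{proof}

\subsection{Changing the height}

The next lemma is essentially \cite[Prop.~3.3]{Pey95}; see also the appendix of \cite{BDW26}. In it, $Y$ may be any compact metrizable space with a finite measure $\tau$ and a map $f\colon V\to Y$, good functions being defined as before.

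\begin{lemma}\label{lem:change}
Suppose that $\ind_W$ is good for all continuity sets $W$. Then so is $\theta\ind_W$, for every continuous $\theta\colon Y\to\Rd_{>0}$.
\end{lemma}

\begin{proof}
Partition $Y$ into finitely many small continuity sets $Q$. Both $N_g(B)$ and $\int g^a\df\tau$ are additive for functions that are nonzero on disjoint sets. Thus $\sum_Q\kappa_Q\ind_{Q\cap W}$ is good for any $\kappa_Q>0$. Squeeze, using $\kappa_Q=\inf_Q\theta$ and $\kappa_Q=\sup_Q\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adelic}]
Theorem~\ref{thm:main} applies to every $S$. Equidistribution is weak convergence of the normalized counting measures, and the continuous functions depending on finitely many places are uniformly dense among all continuous functions on $f(X)(\Ab_K)$. This settles the case $\theta=1$. The general case is Lemma~\ref{lem:change} for $Y=f(X)(\Ab_K)$.
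\end{proof}

\section{Equidistribution on split quintic del Pezzo surfaces}\label{sec:dp5}

The surface $X$ contains five quadruples of pairwise skew lines. Contracting them gives morphisms $\pi_0,\dots,\pi_4\colon X\to\Pd^2$. In suitable coordinates, each is the blow-up of the points represented by
\[
 p_1=(1,0,0),\quad p_2=(0,1,0),\quad p_3=(0,0,1),\quad p_4=(1,1,1).
\]
Any three of these vectors form a basis of $\mathbb{Z}^3$. From now on, $\{i,j,k,l\}=\{1,2,3,4\}$. With a suitable numbering, and up to a linear automorphism, $\pi_j\circ\pi_0^{-1}$ is the quadratic transformation based at $p_i,p_k,p_l$.

Put $\ell_{ij}(y)=\det(y,p_i,p_j)$, and let $\widetilde U\subset\mathbb{A}^3$ be the locus where no $\ell_{ij}$ vanishes. Using $\pi_0$, we write points of $U$ as $[y]$ with $y\in\widetilde U$. An anticanonical height has the form $H([y])=\prod_vh_v(y)$, where the $h_v\colon\widetilde U(K_v)\to\Rd_{>0}$ are continuous, $h_v(ty)=|t|_v^3h_v(y)$, and
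\begin{equation}\label{eq:standard}
 h_v(y)=\max_{\{q,r,s\}=\{1,2,3\}}|y_qy_r(y_q-y_s)|_v
\end{equation}
for almost all $v$. Its Tamagawa measure is the convergent product
\begin{equation}\label{eq:tamagawa}
 \tau_H=\frac{\rho_K^5}{|\Delta_K|}\prod_{v\mid\infty}\omega_v\prod_\pf\Big(1-\frac1{\N\pf}\Big)^5\omega_\pf,
 \qquad \df\omega_v=\frac{\df x_2\,\df x_3}{h_v(1,x_2,x_3)};
\end{equation}
see \cite[\S2]{BD25}. The lines are null sets for $\omega_v$. The Haar measure on $K_v$ is Lebesgue measure for real $v$, twice Lebesgue measure for complex $v$, and gives $\of_v$ volume $1$ for finite $v$.

Let $H_0$ be the height for which \eqref{eq:standard} holds at every place. We use the following special case of the main theorem of \cite{BD25}.

\begin{theorem}[Bernert--Derenthal]\label{thm:BD}
Formula \eqref{eq:manin} holds for $H=H_0$.
\end{theorem}

Let $H_{\Pd^2}$ be the standard height on $\Pd^2(K)$. For $0\le r\le4$, let $V_r$ be the set of $x\in U(K)$ with $H_{\Pd^2}(\pi_r(x))<H_{\Pd^2}(\pi_s(x))$ for all $s\ne r$. These five sets are disjoint.

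\begin{prop}\label{prop:lower}
For every anticanonical height $H$ and every open $W\subset X(\Ab_K)$,
\[
 \liminf_{B\to\infty}\frac{|\{x\in V_0\cap W:H(x)\le B\}|}{B(\log B)^4}\ge\frac{\tau_H(W)}{720}.
\]
\end{prop}

\subsection{Passage to $S$-integers}

We may assume that $W\ne\emptyset$. For a finite set $S$ of places containing the archimedean ones, let $W_S\subset X(K_S)$ be the largest open set whose preimage in $X(\Ab_K)$ lies in $W$. Take $S$ so large that $W_S\neq\emptyset$, that $R=\of_S$ is a principal ideal domain, and that \eqref{eq:standard} holds outside $S$. Ideals and primes are now nonzero ones of $R$. For $t\in K_S$, put $|t|=\prod_{v\in S}|t|_v$, so that $\N(tR)=|t|$ for nonzero $t\in R$. Also put
\[
 h=\prod_{v\in S}h_v,\quad \omega=\prod_{v\in S}\omega_v,\quad
 \rho=\rho_K\prod_{v\in S,\ v\nmid\infty}\Big(1-\frac1{\N v}\Big),\quad
 \sigma=\sum_{\pf\notin S}\frac1{\N\pf^2}.
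\]
We need three classical facts: the unit theorem, the ideal count, and the class number formula \cite[Ch.~V, VI, XIV]{Lan94}.
\begin{enumerate}
\item[(a)] Every $t\in K_S^\times$ has a multiple $ut$ with $u\in R^\times$ and $|ut|_v\ll|t|^{1/|S|}$ for all $v\in S$.
\item[(b)] The number of ideals of norm at most $T$ is asymptotic to $\rho T$.
\item[(c)] The quotient $\{t\in K_S^\times:|t|<T\}/R^\times$ has additive volume $\rho|\Delta_K|^{1/2}T$.
\end{enumerate}

The group $R^\times$ acts freely and properly discontinuously on the open set
\[
 \Omega=\{y\in\widetilde U(K_S):[y]\in W_S,\ h(y)<1\}.
\]
Substituting $y=t(1,x_2,x_3)$, with $\df y=|t|^2\df t\,\df x_2\,\df x_3$, we get from (c) that
\begin{equation}\label{eq:volume}
 \vol(\Omega/R^\times)=\tfrac13\rho|\Delta_K|^{1/2}\omega(W_S).
\end{equation}
Fix a compact set $D\subset\Omega$ with positive volume and null boundary that meets each orbit at most once. Its volume can be made arbitrarily close to \eqref{eq:volume}: take a large compact subset of a Borel fundamental domain and cover it by finitely many sufficiently small closed boxes.

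\subsection{Lattices}

For $y\in R^3\cap\widetilde U(K)$, consider the ideals
\[
 \gf_1(y)=(y_2,y_3),\quad \gf_2(y)=(y_1,y_3),\quad \gf_3(y)=(y_1,y_2),\quad \gf_4(y)=(y_1-y_2,y_1-y_3).
\]
Thus $\af\mid\gf_i(y)$ if and only if $y\in Rp_i+\af R^3$. If $y$ is primitive, the cubics in \eqref{eq:standard} generate the ideal $\gf_1(y)\cdots\gf_4(y)$. To see this locally, assume by symmetry that $y_1=1$. All six cubics lie in $\gf_1(y)\gf_4(y)$, and $y_2(1-y_3)$ and $y_3(1-y_2)$ generate this ideal. Therefore
\begin{equation}\label{eq:height}
 H([y])=h(y)/\N(\gf_1(y)\cdots\gf_4(y))\qquad\text{for primitive $y$.}
\end{equation}

We shall prescribe the four ideals, with norms governed by the polytope
\[
 \Pi=\{(t_1,\dots,t_4)\in\Rd_{\ge0}^4:2(t_i+t_k+t_l)-t_j\le1\text{ for all }j\}.
\]
On the part where $t_4$ is the smallest coordinate, put $u_r=t_r-t_4\ge0$; the conditions become $2(u_1+u_2+u_3)+5t_4\le1$. Hence $\Pi\subset[0,\frac12]^4$ and
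\[
 \vol\Pi=\frac4{4!\cdot2^3\cdot5}=\frac1{240}.
\]

Fix $0<\eta<1$. Call $(\af_1,\dots,\af_4)$ \emph{admissible} if these ideals are pairwise coprime and
\begin{equation}\label{eq:range}
 (\log\N\af_i/\log B)_{1\le i\le 4}\in(1-\eta)\Pi .
\end{equation}
Implied constants may depend on $K,H,S,D,\eta$, but all estimates are uniform in the admissible quadruple. Given one, put $A=\N(\af_1\cdots\af_4)$ and
\[
 \Gamma=\bigcap_{i=1}^4(Rp_i+\af_iR^3),\qquad
 \Gamma_{i,\pf}=\Gamma\cap(Rp_i+\pf\af_iR^3).
\]
The Chinese remainder theorem gives
\begin{equation}\label{eq:index}
 [R^3:\Gamma]=A^2,\qquad
 [\Gamma:\Gamma_{i,\pf}]=\begin{cases}\N\pf^2&\text{if }\pf\nmid\af_j\af_k\af_l,\\ \N\pf&\text{otherwise.}\end{cases}
\end{equation}
For the last case, if $\pf\mid\af_j$, then $\Gamma$ reduces modulo $\pf$ onto the line spanned by $p_j$, with kernel $\Gamma_{i,\pf}$. Call $y\in\Gamma$ \emph{exact} if it lies in no $\Gamma_{i,\pf}$.

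For each admissible quadruple, choose $\lambda\in K_S^\times$ with $|\lambda|^3=AB$; note that $|\lambda|\le B$. By \eqref{eq:range} and (a), the ideal $\af_i\af_k\af_l$ has a generator $\beta_j$ with
\begin{equation}\label{eq:short}
 |\beta_j/\lambda|\le B^{-\eta/3}\qquad\text{and}\qquad
 |\beta_j/\lambda|_v\ll B^{-\eta/(3|S|)}\quad(v\in S).
\end{equation}
So $\Gamma$ contains the four vectors $\beta_jp_j$, all of them short compared with $\lambda D$.

\begin{lemma}\label{lem:inject}
For large $B$, every exact $y\in\Gamma\cap\lambda D$ gives a point $[y]\in V_0\cap W$ of height at most $B$. This point determines both the quadruple and $y$.
\end{lemma}

\begin{proof}
Exactness means that $\gf_i(y)=\af_i$ for all $i$. These ideals are coprime, so $y$ is primitive. By \eqref{eq:height}, $H([y])<|\lambda|^3/A=B$, and $[y]\in W$ since $D\subset\Omega$. The point $[y]$ determines $y$ up to a unit, hence the $\af_i$ and $\lambda$, and hence $y$ by the choice of $D$.

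Write $y=w_ip_i+w_kp_k+w_lp_l$. Up to a linear automorphism, $\pi_j([y])$ is $(w_kw_l:w_iw_l:w_iw_k)$. These coordinates generate $\af_i\af_k\af_l$: locally, if $w_i$ is a unit, say, both ideals are $(w_k,w_l)$. As $D$ is compact in $\widetilde U(K_S)$, each of $|w_i|_v,|w_k|_v,|w_l|_v$ is $\asymp|\lambda|_v$ for $v\in S$. Thus
\[
 H_{\Pd^2}(\pi_0([y]))\asymp|\lambda|,\qquad
 H_{\Pd^2}(\pi_j([y]))\asymp|\lambda|^2/|\beta_j|\ge B^{\eta/3}|\lambda|,
\]
and $[y]\in V_0$ for large $B$.
\end{proof}

\subsection{Counting exact points}

Let $J=\lceil(\log B)^2\rceil$. Call a prime \emph{small} if its residue characteristic is at most $J$, and \emph{large} otherwise.

\begin{lemma}\label{lem:count}
Fix a compact set $E\subset K_S^3$ with positive volume and null boundary. Uniformly for $\Gamma'=\Gamma$ and for $\Gamma'=\Gamma_{i,\pf}$ with $\pf$ small,
\[
 |\Gamma'\cap\lambda E|=(1+o(1))\frac{\vol(E)B}{|\Delta_K|^{3/2}A\,[\Gamma:\Gamma']}.
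\]
\end{lemma}

\begin{proof}
We have $m\Gamma\subset\Gamma'$ for some integer $1\le m\le J$, so $\lambda^{-1}\Gamma'$ contains $\prod_{j=1}^3(m\beta_j/\lambda)R$. Write $K_S=R+C$ with $C$ compact. Then $\lambda^{-1}\Gamma'$ has a fundamental domain $F$ inside $\prod_{j=1}^3(m\beta_j/\lambda)C$, and this set shrinks uniformly to $0$ by \eqref{eq:short}. Consequently $(\lambda^{-1}\Gamma'\cap E)+F$ differs from $E$ only within a shrinking neighborhood of $\partial E$, and $|\Gamma'\cap\lambda E|\vol F\to\vol E$. Since $R$ has covolume $|\Delta_K|^{1/2}$, we have $\vol F=|\Delta_K|^{3/2}A^2[\Gamma:\Gamma']/|\lambda|^3$.
\end{proof}

\begin{lemma}\label{lem:sieve}
The number of exact points in $\Gamma\cap\lambda D$ is at least
\[
 \frac{\vol(D)B}{|\Delta_K|^{3/2}A}\Big(1-8\sigma-8\sum_{\pf\mid\af_1\cdots\af_4}\frac1{\N\pf}-o(1)\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count} and \eqref{eq:index}, at least this many points remain after we remove the four lattices $\Gamma_{i,\pf}$ for each small $\pf$. It suffices to show that the large primes remove $o(B/A)$ points.

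Let $Z_{ij}$ be the set of points of $\lambda D$ that lie in $\Gamma_{i,\pf}$ for some large $\pf\nmid\af_k\af_l$. A prime divides at most one of $\af_j,\af_k,\af_l$, so every point in question lies in some $Z_{ij}$. Consider a progression
\[
 y+m\beta_jp_j\quad(1\le m\le J),\qquad y\in\Gamma,
\]
that meets $Z_{ij}$. The form $\ell_{ij}$ is constant along it. Its value is nonzero and has norm $\ll|\lambda|\le B$, so it has $O(\log B)$ prime factors. If a term lies in $\Gamma_{i,\pf}$, then $\pf$ is one of these factors. If the terms with indices $m\ne m'$ both lie in $\Gamma_{i,\pf}$, then so does $(m-m')\beta_jp_j$, which means that $\pf\mid(m-m')\af_k\af_l$. This is impossible for large $\pf\nmid\af_k\af_l$. Hence the progression contains $O(\log B)$ points of $Z_{ij}$.

Fix a compact neighborhood $D'$ of $D$ with null boundary. Each point of $Z_{ij}$ lies on $J$ such progressions, and for large $B$ they all have $y\in\lambda D'$, by \eqref{eq:short}. Therefore
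\[
 J\,|Z_{ij}|\ll|\Gamma\cap\lambda D'|\log B\ll(B/A)\log B,
\]
and $|Z_{ij}|=o(B/A)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By (b) and partial summation,
\[
 \sum_{\N\af\le B^t}\frac1{\N\af}=(t+o(1))\rho\log B\qquad(0\le t\le1).
\]
Let $\Sigma$ be this sum for $t=1$. With weights $1/(\Sigma\,\N\af)$, the numbers $\log\N\af/\log B$ thus become uniformly distributed in $[0,1]$. Taking the fourfold product, the sum of $1/A$ over all quadruples satisfying \eqref{eq:range} is asymptotic to $(1-\eta)^4\Sigma^4/240$. The quadruples that are not pairwise coprime contribute at most $6\sigma\Sigma^4$. Likewise, the sum of $A^{-1}\sum_{\pf\mid\af_1\cdots\af_4}\N\pf^{-1}$ is at most $4\sigma\Sigma^4$.

Now sum Lemma~\ref{lem:sieve} over the admissible quadruples. By Lemma~\ref{lem:inject}, the lower limit in the proposition is at least
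\[
 \frac{\rho^4\vol D}{|\Delta_K|^{3/2}}\Big(\frac{(1-\eta)^4}{240}-46\sigma\Big).
\]
Letting $\eta\to0$ and letting $\vol D$ approach \eqref{eq:volume}, we obtain the bound
\[
 \frac{\rho^5\omega(W_S)}{|\Delta_K|}\cdot\frac13\Big(\frac1{240}-46\sigma\Big).
\]
Finally, let $S$ increase to the set of all places. Then $\sigma\to0$, and the preimages of the sets $W_S$ increase to $W$. By \eqref{eq:tamagawa}, the $\tau_H$-measure of such a preimage is $\rho^5\omega(W_S)/|\Delta_K|$ times the tail of a convergent product. Hence the bound tends to $\tau_H(W)/720$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp5}]
Any of the five contractions can play the role of $\pi_0$, and $\tau_H$ does not depend on this choice. So Proposition~\ref{prop:lower} holds for each of the disjoint sets $V_0,\dots,V_4$, and
\[
 \liminf_{B\to\infty}\frac{|\{x\in U(K)\cap W:H_0(x)\le B\}|}{B(\log B)^4}\ge\frac{\tau_{H_0}(W)}{144}
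\]
for all open $W$. Passing to interiors, the same holds for a continuity set $W$ and for its complement. By Theorem~\ref{thm:BD}, the sum of these two quotients tends to the sum of the two lower bounds, so each quotient tends to its bound.

Thus $\ind_W$ is good for the data $Y=X(\Ab_K)$, $\tau=\tau_{H_0}$, $V=U(K)$, the height $H_0$, and $M(B)=B(\log B)^4/144$. For any anticanonical height $H$, the function $\theta=H_0/H$ is positive and continuous on $X(\Ab_K)$, and $\df\tau_H=\theta\,\df\tau_{H_0}$. Lemma~\ref{lem:change} now gives
\[
 \lim_{B\to\infty}\frac{|\{x\in U(K)\cap W:H(x)\le B\}|}{B(\log B)^4}=\frac{\tau_H(W)}{144}
\]
for every continuity set $W$, which proves both assertions.
\end{proof}

\end{document}
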